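\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\rb}{\underline{r}}
\newcommand{\kb}{\underline{k}}
\newcommand{\lb}{\underline{l}}
\newcommand{\xb}{\underline{x}}
\newcommand{\eb}{\underline{\epsilon}}
\newcommand{\zb}{\bar z}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\AGM}{\operatorname{AGM}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{$\gamma^*\gamma^*\to\rho\rho$ at high energy and any momentum transfer:\\ an elliptic amplitude.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The production of two $\rho$ mesons by two virtual photons is one of the few diffractive reactions whose $t$-dependence is calculable in perturbative QCD. Away from the forward direction, its Born amplitude has been evaluated by integrating numerically over the two quark momentum fractions. We perform both integrations analytically, for all photon polarizations, all virtualities and any polynomial distribution amplitude. The result is a single integral of elementary functions, associated with an elliptic curve. It reduces to polylogarithms when two of the scales $Q_1^2$, $Q_2^2$, $-t$ coincide. For longitudinal photons we prove that no such reduction exists in general, and that the amplitude falls as $|t|^{-5/2}$ with a complete elliptic integral as coefficient.
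\end{abstract}

\section{Introduction}

In the Regge limit $s\gg -t$, the scattering of two small colourless objects starts with the exchange of two gluons, which the resummation of the powers of $\alpha_s\ln s$ turns into the hard Pomeron \cite{bfkl}. Total cross sections probe this exchange at $t=0$ only. To study its transverse structure one needs an exclusive reaction with a hard scale at both ends.

Pire, Szymanowski and Wallon proposed for this purpose the process $\gamma^*\gamma^*\to\rho_L\rho_L$ at an $e^+e^-$ collider \cite{psw1,psw2}. They computed the Born amplitude for longitudinal photons, and transverse photons were added in Ref.~\cite{ssw}. In these works the integral over the gluon momentum is done exactly. The resulting long expression is then integrated numerically over the quark momentum fractions $z_1$ and $z_2$. An analytic integration was achieved in the forward direction, where it gives trilogarithms. At arbitrary $t$ it was considered to be out of reach \cite{psw2,ssw}.

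Later progress concerned mostly higher orders. The forward amplitude is known with leading \cite{epsw} and next-to-leading \cite{ip} logarithmic accuracy, and the non-forward impact factor is known at one loop \cite{bgisw}. The non-forward BFKL solution \cite{lipatov} has been applied to photoproduction at large $t$ \cite{efmp}. To our knowledge, the non-forward $z_1,z_2$ integrations have not been carried out in the literature, and the kind of function they produce has not been identified. We settle both questions at Born order. The result is stated in Section 2 and derived in Section 3. Section 4 deals with its limits and its analytic structure.

\section{$\gamma^*\gamma^*\to\rho\rho$: the amplitude as a single integral}

\subsection{Impact representation}

Let $\rb$ be the transverse momentum transfer, and put $\tau=\Delta^2=\rb^2=-t$ and $\lambda_i=Q_i^2$. For massless quarks and at leading twist, the amplitude reads \cite{gps,psw2,ssw}
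\begin{equation}\label{amp}
{\cal M}=is\,2\pi\frac{N_c^2-1}{N_c^2}\,\alpha_s^2\alpha_{em}f_\rho^2\;I\,,\qquad
I=\int\frac{d^2\kb}{\kb^2(\rb-\kb)^2}\,\Phi^{(1)}(\kb)\,\Phi^{(2)}(\kb)\,,
\end{equation}
up to sign conventions, and $d\sigma/dt=|{\cal M}|^2/(16\pi s^2)$. We drop the photon label whenever we can. Each impact factor is $\Phi(\kb)=2[F(0)-F(\kb)]$, where for a longitudinal or a transverse photon
\begin{equation}\label{F}
F_L=Q\int_0^1dz\,\frac{z\zb\,\phi(z)}{D}\,,\qquad
F_T=-\int_0^1dz\,\xi\,\phi(z)\,\frac{\eb\cdot(\kb-z\rb)}{D}\,.
\end{equation}
Here $\zb=1-z$, $\xi=z-\frac12$ and $D=(\kb-z\rb)^2+z\zb Q^2$. Both functions are symmetric under $\kb\to\rb-\kb$. We take $\eb$ either parallel ($\parallel$) or perpendicular ($\perp$) to $\rb$. The distribution amplitude (DA) is
\begin{equation}\label{DA}
\phi(z)=\sum_{N=1}^{n}\phi_N\,(z\zb)^N ,
\end{equation}
which covers any finite number of Gegenbauer moments. The asymptotic DA has $n=1$ and $\phi_1=6$.

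\subsection{General result}

The amplitude is built from the elementary functions
\begin{equation}\label{R}
\sigma_\mu=\sqrt{\omega^2+\mu}\,,\quad A_\mu={\rm arcsinh}\frac{\omega}{\sqrt\mu}\,,\quad
R_j=\sigma_\mu^{2j+1}A_\mu-\sum_{i=0}^{j}\frac{\omega^{2i+1}\sigma_\mu^{2j-2i}}{2i+1}\,.
\end{equation}
We denote by $\Res$ the sum of the residues at $\mu=\lambda$ and $\mu=\tau$, and by $T_{2N}$ the Taylor polynomial of degree $2N$ at $\mu=0$. We also put
\begin{equation}
\eta=\mu\Big(1-\frac{\mu}{\tau}\Big),\qquad X=e^{-2i\theta},\qquad \kappa^2=\omega^2+\tau\cos^2\theta .
\end{equation}

For each $N$, the photon polarization enters through rational functions $u_b(\mu)$. The non-vanishing ones are
\begin{align}
L:\quad&u_N=\frac Q2\,(N+1)!\,\frac{\mu^{N+1}}{(\mu-\lambda)^{N+2}}\,,\label{uL}\\
T:\quad&u_{N+1}=-\frac{N!}{8}\,e_+h\,,\qquad u_N=\frac{N!}{2}\,e_0\,h'\,,\qquad u_{N-1}=-2\,N!\,e_-h''\,,\label{uT}
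\end{align}
with $h=[\mu/(\mu-\lambda)]^{N+1}$. The triple $(e_+,e_0,e_-)$ equals $\frac\Delta4(1,2,1)$ for $\parallel$ and $\frac{i\Delta}4(1,0,-1)$ for $\perp$. We define
\begin{equation}\label{W}
W_b=-\frac1\tau\sum_{a\ge b}a!\,u_a\Big(\frac4\eta\Big)^{a+1},\qquad c_N=\frac{\sqrt\pi}{16^N\,\Gamma(2N+\frac32)}\,,
\end{equation}
\begin{equation}\label{Y}
\begin{split}
Y_N=-c_N\Res\Big[\,&2\sum_{b=0}^{N+1}\binom{2N+\frac12}{b}(X\eta)^b\,W_b\,R_{2N-b}\\
&+W_0\,\ln\mu\;T_{2N}\,(\omega^2+\mu+X\eta)^{2N+1/2}\Big].
\end{split}
\end{equation}
The terms of the DA are combined into
\begin{equation}\label{calY}
{\cal Y}=\sum_{N=1}^n\phi_N\,{\cal S}_{n-1}\cdots{\cal S}_N\big(X^{-N}Y_N\big),\qquad
{\cal S}_Nf=-\kappa^2f+4(N+1)\int_0^\omega\omega' f(\omega')\,d\omega' ,
\end{equation}
where no operator acts on the term $N=n$. Our main result is that, for all positive $Q_1^2$, $Q_2^2$ and $-t$,
\begin{equation}\label{main}
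I=\int_0^\infty\omega\,d\omega\int_0^{2\pi}d\theta\;\frac{{\cal Y}^{(1)}\,{\cal Y}^{(2)*}}{\kappa^{4n+2}}\,.
\end{equation}

Only the outer integration in Eq.~(\ref{main}) is non-trivial. Indeed, the poles of the $W_b$ are such that the residues in Eq.~(\ref{Y}) involve only $\sigma^{2j+1}A$ with $j\ge-1$ and odd powers of $\omega$. For $\lambda\neq\tau$, $Y_N$ is thus a combination of
\begin{equation}\label{basis}
A_\lambda/\sigma_\lambda\,,\qquad A_\tau/\sigma_\tau\,,\qquad \omega\,,\qquad\omega\ln(\lambda/\tau)\,,
\end{equation}
with coefficients polynomial in $\omega^2$. An integration by parts shows that ${\cal S}_N$ preserves this form. In the limit $\lambda=\tau$ the coefficients become rational in $\omega^2$. Finally, ${\cal Y}$ contains only the powers $X^{-n},\dots,X^n$, so that the angular integral is given by
\begin{equation}\label{ang}
\int_0^{2\pi}\frac{\cos^{2j}\theta\;d\theta}{\kappa^{4n+2}}=\frac1{(2n)!}\,\partial_\tau^{\,j}\,\partial_{\omega^2}^{\,2n-j}\,\frac{2\pi}{\omega\,\sigma_\tau}\,,\qquad 0\le j\le 2n .
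\end{equation}

\subsection{Asymptotic distribution amplitude}

For $\phi=6z\zb$, which is the case of Ref.~\cite{psw1}, one has $Y_1=y_0+y_1X+y_2X^2$ with
\begin{equation}\label{y}
\begin{split}
y_0&=y_*-\tfrac1{60}\Res\big[W_0\big(4R_2+(2\omega^5+5\omega^3\mu)\ln\mu\big)\big],\\
y_1&=2y_*-\tfrac1{12}\Res\big[\eta\,(2W_1R_1+W_0\,\omega^3\ln\mu)\big],\\
y_2&=y_*-\tfrac18\Res\big[\eta^2W_2R_0\big],\qquad y_*=-\tfrac{\omega}{16}\Res\big[W_0\,\mu^2\ln\mu\big],
\end{split}
\end{equation}
and
\begin{align*}
L:\quad&W_2=0\,,\qquad W_1=W_0=-\frac{16\,Q\,\tau}{(\mu-\lambda)^3(\mu-\tau)^2}\,,\\
T:\quad&W_2=\frac{16\,e_+h}{\tau\eta^3}\,,\qquad W_1=W_2-\frac{8\,e_0h'}{\tau\eta^2}\,,\qquad W_0=W_1+\frac{8\,e_-h''}{\tau\eta}\,.
\end{align*}
Let us introduce
\[
p_1=y_1-y_0-y_2\,,\qquad p_2=y_0-y_2\,,\qquad p_3=(4\omega^2+\tau)\,y_1+(2\omega^2-\tau)(y_0+y_2)\,.
\]
Then $X^{-1}Y_1=p_1+2(y_0+y_2)\cos^2\theta+ip_2\sin2\theta$. For $j=0,1,2$, the integral (\ref{ang}) equals $\pi/(4\omega^5\sigma_\tau^5)$ times $8\omega^4+8\omega^2\tau+3\tau^2$, $\ \omega^2(4\omega^2+\tau)$ and $3\omega^4$ respectively. Completing the square, we obtain
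\begin{equation}\label{asym}
\boxed{\;I=3\pi\int_0^\infty\frac{d\omega}{\omega^4}\left[\frac{8\,p_1^{(1)}p_1^{(2)*}}{(\omega^2-t)^{1/2}}+\frac{12\,\omega^2\,p_2^{(1)}p_2^{(2)*}}{(\omega^2-t)^{3/2}}+\frac{p_3^{(1)}p_3^{(2)*}}{(\omega^2-t)^{5/2}}\right].}
\end{equation}
This formula gives all the amplitudes studied numerically in Refs.~\cite{psw1,psw2,ssw}.

\section{Integration over the momentum fractions}

We do not integrate over $\kb$ at fixed $z_1,z_2$. Instead, we write $I$ as a scalar product of two functions of the dipole size, and we expand both on an orthogonal basis adapted to the $z$ integral. Three ingredients are borrowed. The holomorphic factorization of the two gluon propagators is due to Lipatov \cite{lipatov}. The variable $\zeta$ used below is that of light-front holography \cite{bdt}. The use of a Hankel transform to invert averages over circles centred on a line is familiar in tomography \cite{norton}.

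\subsection{A differential equation in coordinate space}

We choose $\rb$ along the first axis, write $\kb=\rb/2+\lb$, and treat transverse vectors as complex numbers. Then $\kb^2(\rb-\kb)^2=|\tau/4-\bar l^{\,2}|^2$, and
\begin{equation}\label{scal}
I=4\int d^2\lb\;\Psi^{(1)}\Psi^{(2)*},\qquad \Psi=\frac{F(0)-F(\kb)}{\tau/4-\bar l^{\,2}}\,.
\end{equation}
The function $F$ is bounded and Lipschitz, and $F(\rb)=F(0)$, so $\Psi$ is square integrable. Its Fourier transform $\tilde\Psi=\int d^2\lb\,e^{i\lb\cdot\xb}\,\Psi/2\pi$ satisfies
\begin{equation}\label{pde}
\big(4\partial_x^2+\tau/4\big)\tilde\Psi=-\tilde F\qquad\text{for } x=|x|e^{i\theta}\ne0 .
\end{equation}

Equation (\ref{pde}) has only one square integrable solution. The difference of two such solutions is, in momentum space, a polynomial in $l$ and $\bar l$ divided by $\tau/4-\bar l^{\,2}$. Square integrability at infinity forces this polynomial to be constant, and square integrability at $l=\pm\Delta/2$ forces the constant to vanish. It is therefore enough to exhibit one solution in $L^2$. By linearity we may take $\phi=(z\zb)^N$.

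Let $w=\zeta^2=z\zb|x|^2$ and
\[
\av G=\int_0^1dz\;e^{i\xi\Delta|x|\cos\theta}\,G(w)\,,\qquad \hat G(w)=\int_0^wG(w')\,dw'.
\]
Since $dw/dz=-2\xi|x|^2$, an integration by parts in $z$ gives
\begin{equation}\label{ibp}
\av{\xi\,G}=\frac{i\Delta\cos\theta}{2|x|}\,\av{\hat G}\,.
\end{equation}
We shall use the functions $Z_b=(-2)^b(w/\mu)^{(b-1)/2}K_{b-1}(\sqrt{\mu w})$, $b\ge0$. With $\delta=w\partial_w$, they obey
\begin{equation}\label{Z}
\partial_wZ_{b+1}=Z_b\,,\qquad 4\partial_\mu Z_b=Z_{b+1}\,,\qquad(\delta+1-b)Z_b=\mu\partial_\mu Z_b\,,
\end{equation}
and hence $wZ_b=(\mu\partial_\mu+b)Z_{b+1}$.

The transform of $1/D$ is $e^{i\xi\rb\cdot\xb}K_0(Q\zeta)$, and that of $(\kb-z\rb)/D$ is obtained by replacing $K_0$ with $-i\nabla K_0$. Using Eq.~(\ref{ibp}) in the transverse case, we find $-\tilde F=|x|^{-2N-2}\av S$ with
\[
S_L=\frac Q2\,w^{N+1}Z_1\,,\qquad S_T=-\frac12\big(e_+X+e_0+e_-X^{-1}\big)\int_0^w w'^{\,N+1}Z_0\,dw' ,
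\]
both taken at $\mu=\lambda$. The recurrence for $wZ_b$ gives
\[
w^{N+1}Z_1=\partial_\mu^{N+1}\big(\mu^{N+1}Z_{N+2}\big),\qquad w^{N+1}Z_0=\tfrac14\,\partial_\mu^{N}\big(\mu^{N+1}Z_{N+2}\big).
\]
We write these derivatives as residues. Inside a residue, the index of $Z$ can be lowered by means of $Z_{b+1}=4\partial_\mu Z_b$ and an integration by parts. In this way
\begin{equation}\label{S}
S=\sum_bX^{b-N}S_b\,,\qquad S_b=\Res[u_bZ_{b+2}]+\text{const}\,,\qquad S_b|_{w=0}=0\,,
\end{equation}
with the $u_b$ of Eqs.~(\ref{uL}) and (\ref{uT}). Here and in the next subsection, ``const'' means independent of $w$.

\subsection{Solution}

We look for a finite sum
\begin{equation}\label{ansatz}
\tilde\Psi=X^{-1}|x|^{-2N}\sum_{b\ge0}X^{b-N}\av{G_b}\,.
\end{equation}
The factor multiplying $\av{G_b}$ is $x^{1-b}$ times a power of $\bar x$, and the latter commutes with $\partial_x$. Direct differentiation, with $\frac14-\xi^2=z\zb$, gives
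\[
\Big(4\partial_x^2+\frac\tau4\Big)x^{1-b}\av G=x^{1-b}\Big\langle\frac4{x^2}(\delta+1-b)(\delta-b)G+\frac{4i\Delta\xi}{x}(\delta+1-b)G+\tau z\zb\,G\Big\rangle .
\]
By Eq.~(\ref{ibp}), the middle term equals $-\tau(1+X)\av{wG-b\hat G}/|x|^2$. Equation (\ref{pde}) thus holds if, for all $b\ge0$,
\begin{equation}\label{sys}
4(\delta+1-b)(\delta-b)G_b-\tau\big(wG_b-b\,\hat G_b\big)+(b+1)\,\tau\,\hat G_{b+1}=S_b\,.
\end{equation}

Let $H_b$ be the coefficient of $\ln\mu$ in $(\eta/4)^bZ_b/b!$. From the series of $K_{b-1}$,
\begin{equation}\label{H}
\sum_bX^bH_b=\sum_{p\ge0}\Big(\frac{\mu+X\eta}4\Big)^{p+1}\frac{w^p}{p!\,(p+1)!}\,.
\end{equation}
The $H_b$ solve the homogeneous version of the system (\ref{sys}). Indeed, the coefficients $h_{b,p}$ of $w^p$ in $H_b$ satisfy
\[
4(p+1)(p+2-b)\,h_{b,p+1}=\mu\,h_{b,p}\,,\qquad(b+1)\,h_{b+1,p}=(1-\mu/\tau)(p+1-b)\,h_{b,p}\,.
\]
The coefficient of $w^{p+1}$ on the left-hand side of Eq.~(\ref{sys}) is then proportional to $\mu-\tau+(\tau-\mu)=0$, and the lowest power of $H_b$ is annihilated by $(\delta+1-b)(\delta-b)$. The system does not involve $\mu$, so the polynomials $T_{2N}H_b$ are homogeneous solutions too. We claim that the solution we need is
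\begin{equation}\label{G}
G_b=\Res\Big[W_b\,\frac{(\eta/4)^b}{b!}\,Z_b-W_0\,\ln\mu\;T_{2N}H_b\Big].
\end{equation}

We first note a property of the $W_b$. They vanish for $b>N+1$ and are $O(\mu^{-2N-3})$ at infinity. Apart from $\lambda$ and $\tau$, they have at most a simple pole at $\mu=0$. This pole is absent in the longitudinal case. In the transverse case it is absent from $W_0$, because its residue is proportional to $e_+-e_0+e_-=0$. Expanding the contour to infinity, we get
\begin{equation}\label{kill}
\Res[W_bP]=0\quad\text{for polynomials $P$ of degree $\le 2N+1$, with $P(0)=0$ if $b\ge1$.}
\end{equation}

Next we show that $G_b=O(w^N\ln w)$ at small $w$. Consider the terms of order $w^p$, $p<N$, in $\eta^bZ_b$. Those which do not contain $\ln\mu$ depend on $\mu$ as $\mu^{p+1}(1-\mu/\tau)^b$. They are removed by Eq.~(\ref{kill}); this includes the term $1/w$ of $Z_0$. Those which contain $\ln\mu$ occur only for $b\le N$. Their coefficients have degree at most $2N$ in $\mu$, so they cancel against the second term of Eq.~(\ref{G}) whenever $W_b=W_0$. The only exception is the transverse case with $b=N$ and $p=N-1$. There $(W_N-W_0)\eta^N$ is proportional to $h''$, and the remainder is proportional to $\Res[h''\ln\mu]=-\Res[h/\mu^2]=0$.

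We can now verify Eq.~(\ref{sys}). From Eq.~(\ref{Z}),
\[
4(\delta+1-b)(\delta-b)Z_b=\tfrac14\mu^2Z_{b+2}\,,\qquad wZ_b-b\hat Z_b=\tfrac14\mu Z_{b+2}+\text{const}\,,
\]
and $\hat Z_{b+1}=Z_{b+2}+\text{const}$. The left-hand side of Eq.~(\ref{sys}) is therefore
\[
\Res\Big[\tau\,(W_{b+1}-W_b)\frac{(\eta/4)^{b+1}}{b!}Z_{b+2}\Big]+\text{const}=\Res[u_bZ_{b+2}]+\text{const}\,.
\]
This equals $S_b$, since both sides of Eq.~(\ref{sys}) vanish at $w=0$. Square integrability is checked in the next subsection.

\subsection{Hankel transform}

Let $j(y)=\sqrt{\pi y/2}\,J_{2N+1/2}(y)$. With $z=(1-\cos\alpha)/2$, Sonine's second finite integral (Ref.~\cite{watson}, Sec.~12.13) takes the form
\begin{equation}\label{sonine}
|x|^{-2N}\av{w^Nj(\omega\zeta)}=\frac{\pi}{2^{2N+1}}\Big(\frac\omega\kappa\Big)^{2N+1}J_{2N+1}\Big(\frac{\kappa|x|}2\Big).
\end{equation}
This is the step which performs the $z$ integration. At fixed $\theta$, the functions on the right-hand side are orthogonal for different $\omega$.

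We write $G\mapsto y(\omega)$ when
\begin{equation}\label{map}
|x|^{-2N}\av G=\frac14\int_0^\infty\omega\,d\omega\;\frac{y(\omega)}{\kappa^{2N+1}}\,J_{2N+1}\Big(\frac{\kappa|x|}2\Big).
\end{equation}
Since $\omega\,d\omega=\kappa\,d\kappa$, this is a Hankel transform in the variable $\kappa/2$. Any $f\in L^2(d\zeta)$ can be expanded on the functions $j(\omega\zeta)$, and Eq.~(\ref{sonine}) then gives
\begin{equation}\label{rule}
G=w^Nf\ \mapsto\ 4^{1-N}\omega^{2N}\int_0^\infty d\zeta\;j(\omega\zeta)\,f(\zeta)\,.
\end{equation}

Each $G_b$ is the sum of such a term and of monomials $w^p$ with $N\le p\le2N-1$. For these monomials, $\av{w^p}$ is Poisson's integral for $J_{p+1/2}$. We compare it with (Ref.~\cite{watson}, Sec.~13.47)
\[
\int_0^\infty d\omega\,\omega^{2m+1}\frac{J_\nu(\kappa y)}{\kappa^\nu}=\frac{2^m\,\Gamma(m+1)}{y^{m+1}\kappa_0^{\nu-m-1}}\,J_{\nu-m-1}(\kappa_0y)\,,\qquad -1<m<\frac\nu2-\frac14\,,
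\]
where $\kappa^2=\omega^2+\kappa_0^2$, and obtain
\begin{equation}\label{mono}
w^p\ \mapsto\ \sqrt\pi\;4^{\,p+1-2N}\frac{p!}{\Gamma(2N-p+\frac12)}\,\omega^{4N-2p-1}.
\end{equation}

Once the term $1/w$ of $Z_0$ has been dropped, the integral (\ref{rule}) converges for each remaining piece of Eq.~(\ref{G}) and can be done term by term. For $w^p$ with $0\le p<N$ it again gives Eq.~(\ref{mono}). The binomial theorem applied to Eq.~(\ref{H}) then yields
\begin{equation}\label{Hmap}
\sum_bX^b\,T_{2N}H_b\ \mapsto\ c_N\big[T_{2N}(\omega^2+\mu+X\eta)^{2N+1/2}-\omega^{4N+1}\big].
\end{equation}

For $Z_1=-2K_0$, we expand $j$ in powers of $\omega$ and use $\int_0^\infty\zeta^{2m+1}K_0(\sqrt\mu\,\zeta)\,d\zeta=4^mm!^2/\mu^{m+1}$. The resulting series is that of
\[
R_j=\frac{\omega^{2j+3}}{(2j+3)\,\mu}\;{}_2F_1\Big(1,1;j+\frac52;-\frac{\omega^2}\mu\Big)
\]
with $j=2N-1$. By analytic continuation in $\omega$, $Z_1\mapsto-8c_N(2N+\frac12)R_{2N-1}$. The other $Z_b$ follow from $Z_{b+1}=4\partial_\mu Z_b$ and $\partial_\mu R_j=(j+\frac12)R_{j-1}-\omega^{2j+1}/2\mu$:
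\begin{equation}\label{Zmap}
Z_0-\frac1w\ \mapsto\ -c_N\big(2R_{2N}+\omega^{4N+1}\ln\mu\big),\qquad
\frac{Z_b}{4^b\,b!}\ \mapsto\ -2c_N\binom{2N+\frac12}{b}R_{2N-b}\quad(b\ge1).
\end{equation}
We have omitted a term independent of $\mu$ for $b=0$, and terms in $\mu^{-1},\dots,\mu^{1-b}$ for $b\ge2$. After multiplication by $\eta^b$ they are all removed by Eq.~(\ref{kill}). Adding Eqs.~(\ref{Hmap}) and (\ref{Zmap}) with the weights of Eq.~(\ref{G}) gives $\sum_bX^bG_b\mapsto Y_N$, with $Y_N$ as in Eq.~(\ref{Y}).

By the Plancherel theorem for the Hankel transform,
\begin{equation}\label{norm}
\int d^2\xb\,|\tilde\Psi|^2=\frac14\int_0^\infty\omega\,d\omega\int_0^{2\pi}d\theta\,\frac{|Y_N|^2}{\kappa^{4N+2}}\,.
\end{equation}
The terms $w^Nf$ give a finite contribution, since $\omega^{4N+1}\int d\theta\,\kappa^{-4N-2}\le2\pi/\Delta$. The coefficient of a monomial $w^p$ with $p\ge N$ comes from $T_{2N}[\mu^{p+1}(1+X-\mu X/\tau)^{p+1}]$. It is divisible by $(1+X)^{2p+2-2N}$, and $|1+X|\le2\kappa/\Delta$. Its contribution to $Y_N$ is therefore $O(\kappa^{2N+1})$ at small $\omega$ and $O(\omega^{2N-1})$ at large $\omega$, and the integral (\ref{norm}) converges. By uniqueness, Eqs.~(\ref{ansatz}) and (\ref{G}) give the true $\tilde\Psi$.

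It remains to bring all the terms of the DA to the same Bessel order $2n+1$. We use $J_{\nu+2}(y)=2(\nu+1)J_{\nu+1}(y)/y-J_\nu(y)$ and $(y^{\nu+1}J_{\nu+1})'=y^{\nu+1}J_\nu$. They show that a function whose Hankel transform of order $\nu$ is $g(\kappa)$ has the transform
\[
-g(\kappa)+\frac{2(\nu+1)}{\kappa^{\nu+2}}\int_0^\kappa\kappa'^{\,\nu+1}g(\kappa')\,d\kappa'
\]
at order $\nu+2$. For $\nu=2N+1$ and $g=f/\kappa^\nu$, supported at $\kappa>\Delta|\cos\theta|$, this is $({\cal S}_Nf)/\kappa^{\nu+2}$. The Plancherel theorem applied to Eq.~(\ref{scal}) now gives Eq.~(\ref{main}).

\section{Limits and analytic structure}

\subsection{Forward direction}

As a check, let $\tau\to0$ in the integrand of Eq.~(\ref{asym}) for longitudinal photons. Then $y_0$ and $y_2$ vanish, and $y_1\to Q(\omega/\lambda-A_\lambda/\sigma_\lambda)$, so that $I_{LL}=72\pi\int d\omega\,y_1^{(1)}y_1^{(2)}/\omega^5$. For $Q_1=Q_2=Q$ and $\omega=Q\sinh u$, integration by parts gives
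\[
I_{LL}=\frac{72\pi}{Q^4}\int_0^\infty du\,\frac{(\sinh u\cosh u-u)^2}{\cosh u\,\sinh^5u}
=\frac{72\pi}{Q^4}\Big[\int_0^\infty\frac{u^2\,du}{\sinh u\cosh u}-\frac34\Big]
=\frac{9\pi}{Q^4}\big(7\zeta(3)-6\big).
\]
This is the known forward value, Eq.~(4.11) of Ref.~\cite{ssw}.

\subsection{Large momentum transfer}

At fixed virtualities and for any DA of the form (\ref{DA}),
\begin{equation}\label{larget}
\lim_{t\to-\infty}|t|^{5/2}I_{LL}=\frac{4\pi^3\,Q_1Q_2}{\AGM(Q_1,Q_2)}\int_0^1\frac{\phi^2(z)\,dz}{\sqrt{z\zb}}\,.
\end{equation}
Here $\AGM(Q_1,Q_2)=\pi Q_1/[2K(m)]$ is the arithmetic-geometric mean, and $K$ is the complete elliptic integral of parameter $m=1-Q_2^2/Q_1^2$. For the asymptotic DA, the right-hand side is $27\pi^4Q_1Q_2/[8\AGM(Q_1,Q_2)]$. The half-integer power comes from a pinch of the Landshoff type \cite{landshoff}: the gluons carry the fractions $z$ and $\zb$ of $\rb$, and $z_1\simeq z_2$ or $z_1\simeq\zb_2$.

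We prove Eq.~(\ref{larget}) directly from Eq.~(\ref{scal}). Put $\kb=(\Delta y,k_2)$, so that $d^2\kb=\Delta\,dy\,dk_2$. At fixed $y$ and $k_2\neq0$, the $z$ integral in $F_L$ concentrates at $z=y$, and
\begin{equation}\label{point}
\Delta^3\Psi\ \to\ -\frac{\pi Q\,\phi(y)}{\sqrt{k_2^2+y\bar y\,Q^2}}\quad\text{for }0<y<1,
\end{equation}
while the limit is zero for $y$ outside $[0,1]$.

To justify taking this limit under the integral, we may assume by symmetry that $y\le\frac12$, so that $|\rb-\kb|\ge\Delta/2$. The region $|\kb|>2\Delta$ contributes $O(\Delta^{-6})$ to $I$, since $F(\kb)$ and $F(0)$ are $O(1/\tau)$ there. In the remaining region, let $D_0=D|_{\kb=0}\ge z^2\tau$. From $|D-D_0|\le|\kb|(\sqrt D+\sqrt{D_0})$ we get, with $C$ independent of $\Delta$,
\[
\Delta^3|\Psi|\le C\int_0^1\frac{dz}{\sqrt D}+C\Delta\int_0^1\frac{z\zb\,dz}{D}\,.
\]
The first integral is at most $(2/\Delta)\,{\rm arcsinh}(3\Delta/|k_2|)$, which tends to zero in $L^2(dy\,dk_2)$ on this region. The second term is bounded by a constant times $(Q^2+k_2^2)^{-1/2}$. The convergence (\ref{point}) therefore holds in $L^2$, and Eq.~(\ref{larget}) follows from $\int dk\,[(k^2+a^2)(k^2+b^2)]^{-1/2}=\pi/\AGM(a,b)$.

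This provides a second check of Eq.~(\ref{asym}). At fixed $\omega$ and $\tau\to\infty$, the term in $p_2$ is negligible, and both $\tau p_1$ and $p_3$ tend to
\[
Q\big[(2\omega^2+3\lambda)A_\lambda/\sigma_\lambda-3\omega\big]=Q\,\omega^2\int_0^\infty d\zeta\,j(\omega\zeta)K_0(Q\zeta)\,.
\]
Hence $\Delta^5I_{LL}\to\frac{27}{2}\pi^2Q_1Q_2\int_0^\infty d\zeta\,K_0(Q_1\zeta)K_0(Q_2\zeta)$. The last integral is $\pi^2/[4\AGM(Q_1,Q_2)]$, in agreement with Eq.~(\ref{larget}).

\subsection{The elliptic curve}

Let $v=\omega^2$ and $\chi_a=\sqrt{v(v+a)}$. Then
\[
A_a=\frac12\ln\frac{\chi_a+v}{\chi_a-v}\,,\qquad\frac{A_a}{\sigma_a}=\frac{\omega A_a}{\chi_a}\,,\qquad\frac{d\omega}{\sigma_\tau}=\frac{dv}{2\chi_\tau}\,.
\]
Consider the curve with function field $\mathbb C(v,\chi_{\lambda_1},\chi_{\lambda_2},\chi_\tau)$. By Eqs.~(\ref{basis}) and (\ref{ang}), the integrand of $I$ is a polynomial of degree two in logarithms of rational functions on this curve, and its coefficients are meromorphic differentials.

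For three distinct scales, the curve is an eightfold cover of the $v$-sphere, with ramification of order two over $0$, $-\lambda_1$, $-\lambda_2$ and $-\tau$. The Riemann--Hurwitz formula gives $2g-2=-16+4\cdot4$, that is, genus one. Every Born amplitude is thus a combination of iterated integrals of length at most three on an elliptic curve, the class of functions studied in Ref.~\cite{empl}. The product $A_{\lambda_1}A_{\lambda_2}$ comes with the differential
\[
\frac{dv}{\sqrt{v\,(v+Q_1^2)(v+Q_2^2)(v-t)}}
\]
times a rational function of $v$.

When two of the three scales coincide, the cover has degree four and three branch points, so that $g=0$. The same is true when all three coincide. A rational parametrization then expresses $I$ through multiple polylogarithms of weight at most three. This holds in particular for $Q_1=Q_2$ at any $t$, which is the kinematics of the cross sections shown in Ref.~\cite{psw1}.

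An elliptic integrand does not by itself exclude a polylogarithmic answer. We now show that $I_{LL}(Q_1,Q_2,t)$ is not a finite sum of products of algebraic functions and multiple polylogarithms with algebraic arguments.

Suppose that it is. Its branches then span a finite-dimensional space, on which every monodromy has only roots of unity as eigenvalues. Indeed, a suitable power of any loop leaves all the algebraic functions unchanged, and then acts unipotently on the polylogarithms.

Fix a generic $Q_2$. For $Q_1$ outside a finite set, each branch has a convergent expansion at large $\tau$ in fractional powers of $\tau$ and integer powers of $\ln\tau$. Taking the coefficient of $\tau^{-5/2}$ is a linear map which commutes with analytic continuation in $Q_1$. The monodromies of this coefficient must therefore also have only roots of unity as eigenvalues.

By Eq.~(\ref{larget}), however, this coefficient is a non-zero multiple of $K(1-Q_2^2/Q_1^2)$. The monodromy group of $K$ contains
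\[
\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix},
\]
whose eigenvalues are $3\pm2\sqrt2$. This is a contradiction.

\section{Conclusions}

The integrations over the quark momentum fractions in $\gamma^*\gamma^*\to\rho_L\rho_L$ can be done analytically at any $t$. For every photon polarization and every polynomial DA, the Born amplitude is a single integral of elementary functions, given by Eq.~(\ref{main}), or by Eq.~(\ref{asym}) for the asymptotic DA. It is polylogarithmic for equal virtualities. For longitudinal photons and generic kinematics it is not, so the forward formula of Ref.~\cite{psw2} has no extension to arbitrary $t$ within the same class of functions. The longitudinal cross section falls as $|t|^{-5}$.

These results hold at Born order and leading twist. We have not included BFKL evolution, nor the Sudakov corrections which may affect the pinch region when $-t\gg Q_i^2$. The orthogonality relation behind Eq.~(\ref{sonine}) does not depend on the radial shape of the photon wave function. It would be interesting to apply it to transversely polarized mesons, and to the Odderon exchange reaction $\gamma^*\gamma^*\to\pi^0\pi^0$ suggested in Ref.~\cite{psw1}.

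\end{document}
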